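\documentclass[11pt, a4paper]{amsproc}

\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\title{Cubic maps from $C_3$ and the free product $C_3*C_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alekseev and Thom found a presentation of the universal group for unital cubic maps from the cyclic group of order $3$. They showed, with the help of a computer, that its two generators have infinite order and that it contains a non-abelian free subgroup. We give a short proof of their theorem, starting from the definitions and using only hand calculations. The proof gives more: the cubes of the two generators are free, and a subgroup of index $27$ retracts onto the free group they generate.
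\end{abstract}

\maketitle

\section*{Introduction and basic definitions}

Leibman \cite{Lei} extended the notion of a polynomial to maps between arbitrary groups by means of finite differences. For a map $f\colon K\to G$ between groups and $k\in K$, put
\[
(\Delta_kf)(g):=f(kg)f(g)^{-1},\qquad g\in K.
\]
The maps of degree at most $0$ are the constant ones, and $f$ has \emph{degree at most $d+1$} if all $\Delta_kf$ have degree at most $d$. The words \emph{quadratic} and \emph{cubic} stand for degree at most $2$ and at most $3$, and $f$ is \emph{unital} if $f(1)=1$. Jamneshan and Thom \cite{JT} introduced the group $\Pol_d(K)$. It receives a unital map $\varphi$ of degree at most $d$ from $K$, through which every other such map factors by a unique homomorphism. They described $\Pol_2(K)$ for every $K$.

\medskip

Let $C_3=\{1,\sigma,\tau\}$ with $\tau=\sigma^2$. This note gives a new proof of the following result, which is \cite[Theorem 1]{AT}.

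\begin{theorem}[Alekseev--Thom]\label{main}
Let $\varphi\colon C_3\to\Pol_3(C_3)$ be the universal unital cubic map, and write $a=\varphi(\sigma)$, $b=\varphi(\tau)$. Then $\Pol_3(C_3)$ has the presentation
\[
\Gamma:=\langle a,b\mid (ba)^3,\ (ab^{-1}a)^3,\ [ba,ab^{-1}a]\rangle .
\]
Both $a$ and $b$ are of infinite order, and $\Gamma$ has a non-abelian free subgroup.
\end{theorem}

In \cite{AT}, the presentation is deduced from the description of $\Pol_2(K)$ as a twisted crossed product. The other assertions are obtained from a representation in ${\rm PSL}_3(\mathbb C)$, which was found by a computer search and whose image is shown to be arithmetic using Magma. We use neither ingredient. We read off the presentation from a single second difference, and we derive the other assertions from a sharper statement.

\begin{theorem}\label{thm:free}
The elements $a^3,b^3$ are a basis of a free subgroup of $\Gamma$. This subgroup is a retract of a subgroup of index $27$ in $\Gamma$.
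\end{theorem}

In particular, $\Gamma$ is \emph{large}: a subgroup of finite index maps onto a non-abelian free group. The idea is to take matrix entries in the free product $\langle u,v\mid u^3,v^3\rangle$ instead of a field. A subgroup of index $3$ in $\Gamma$ is represented by the monomial matrices
\[
\begin{pmatrix}0&1&0\\0&0&1\\uv&0&0\end{pmatrix},\qquad
\begin{pmatrix}0&v^{-1}&0\\0&0&v^{-1}\\v&0&0\end{pmatrix},\qquad
\begin{pmatrix}0&u&0\\0&0&u\\1&0&0\end{pmatrix}.
\]
Checking the relations takes three lines, and freeness is then visible in one matrix entry.

\medskip

The closest work after \cite{AT} that we know of is due to Moravec \cite{Mor}. He gives a presentation for a finite extension of $\Pol_3(C_m)$. Using a surface subgroup and an affine representation over the Eisenstein integers, he finds a subgroup of finite index in $\Pol_3(C_6)$ that is a direct product, with one factor mapping onto a free group of rank $3$ and the other onto $\mathbb Z$. For the non-amenability of $\Pol_3(C_3)$ he refers to \cite{AT}. We have not seen Theorem \ref{thm:free} in the literature.

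Section \ref{sec:quadratic} treats quadratic maps. Section \ref{sec:cubic} establishes the presentation; as in \cite{AT}, this is done by making the first differences unital and imposing the quadratic relations on them. Section \ref{sec:rep} contains the representation and completes the proofs of both theorems.

\section{Quadratic maps from $C_3$}\label{sec:quadratic}

We write a map $f\colon C_3\to G$ as a triple $(f_0,f_1,f_2)$, where $f_i=f(\sigma^i)$ and indices are read modulo $3$. We denote its pointwise inverse by $f^{-1}$ and abbreviate $\Delta:=\Delta_\sigma$, so that $(\Delta f)_i=f_{i+1}f_i^{-1}$.

Having degree at most $d$ is unaffected by shifting the indices, and by multiplying with constants on either side. This follows by induction on $d\geq0$, because $\Delta_k$ commutes with shifts and $\Delta_k(gfh)=g(\Delta_kf)g^{-1}$ for $g,h\in G$. The difference in the direction of the neutral element is trivial, and $(\Delta_\tau f)_i=f_{i-1}f_i^{-1}$ is a shift of $(\Delta f)^{-1}$. Hence
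\begin{equation}\label{eq:recursion}
\deg f\leq d+1\quad\Longleftrightarrow\quad \deg \Delta f\leq d\ \text{ and }\ \deg\, (\Delta f)^{-1}\leq d .
\end{equation}

\begin{prop}\label{prop:quadratic}
The map $(1,y,x)$ is quadratic if and only if
\[
x^{-1}yx=y^{-2}\quad\text{and}\quad y^{-1}xy=x^{-2}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:recursion}, a map $f$ has degree at most $1$ exactly when $\Delta f$ is a constant $g$. In that case $f_i=g^if_0$ (cf.\ \cite[Lemma 2.1]{JT}), so $\Delta(f^{-1})$ is the constant $f_0^{-1}g^{-1}f_0$, and $f^{-1}$ has degree at most $1$ too. By \eqref{eq:recursion} again, a map is therefore quadratic exactly when its image under $\Delta^2$ is constant. Now
\[
\Delta^2(1,y,x)=\Delta(y,\ xy^{-1},\ x^{-1})=(xy^{-2},\ x^{-1}yx^{-1},\ yx).
\]
Equating the last entry with each of the other two gives the two relations.
\end{proof}

\section{Cubic maps and the presentation of $\Pol_3(C_3)$}\label{sec:cubic}

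\begin{prop}\label{prop:cubic}
Let $a,b$ be elements of a group, and put $x:=ba$ and $y:=ab^{-1}a$. The map $f=(1,a,b)$ is cubic if and only if $x^3=y^3=[x,y]=1$.
\end{prop}

\begin{proof}
We have $\Delta f=(a,ba^{-1},b^{-1})$, and so
\[
(\Delta f)^{-1}a=(1,y,x),\qquad a^{-1}\Delta f=(1,y^{-1},x^{-1}).
\]
By \eqref{eq:recursion}, $f$ is cubic exactly when these two maps are quadratic. By Proposition \ref{prop:quadratic}, this means that
\begin{equation}\label{eq:four}
x^{-1}yx=y^{-2}=xyx^{-1},\qquad y^{-1}xy=x^{-2}=yxy^{-1}.
\end{equation}
These relations clearly hold if $x^3=y^3=[x,y]=1$. Conversely, assume \eqref{eq:four}. The first chain shows that $x^2$ commutes with $y$, so the second gives $x=yx^{-2}y^{-1}=x^{-2}$. Thus $x^3=1$, and $x=x^{-2}$ commutes with $y$. The first chain now reads $y=y^{-2}$.
\end{proof}

In other words, the map $(1,a,b)\colon C_3\to\Gamma$ is cubic, and composition with it is a bijection from homomorphisms $\Gamma\to G$ to unital cubic maps $C_3\to G$. This is the universal property of $\Pol_3(C_3)$, so the first assertion of Theorem \ref{main} is proved.

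\section{A monomial representation over $C_3*C_3$}\label{sec:rep}

\subsection{A subgroup of index $3$}

Take $a$ and $x=ba$ as generators of $\Gamma$, and put $a_i:=x^{-i}ax^i$. Since $b^{-1}=ax^{-1}$, we have $y=a^2x^{-1}a$, and hence $z:=yx=a_0^2a_1$. The relations $x^3=y^3=[x,y]=1$ are equivalent to $x^3=z^3=[x,z]=1$. The last of these says that $z$ equals its conjugates $a_1^2a_2$ and $a_2^2a_0$. Therefore $\Gamma=N\rtimes\langle x\rangle$, where
\begin{equation}\label{eq:N}
N=\big\langle a_0,a_1,a_2\ \big|\ a_0^2a_1=a_1^2a_2=a_2^2a_0,\ \ (a_0^2a_1)^3=1\big\rangle
\end{equation}
and $x$ has order $3$ and permutes the $a_i$ cyclically. The cubes of the original generators lie in $N$:
\begin{equation}\label{eq:cubes}
a^3=a_0^3,\qquad b^{-3}=(ax^{-1})^3=a_0a_1a_2 .
\end{equation}

\subsection{The representation}

Let $H:=\langle u,v\mid u^3,v^3\rangle$. We view the wreath product $H\wr C_3$ as the group of monomial $3\times3$ matrices whose non-zero entries lie in $H$ and whose underlying permutation is even. For $\alpha,\beta,\gamma\in H$ put
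\[
M(\alpha,\beta,\gamma):=\begin{pmatrix}0&\alpha&0\\0&0&\beta\\ \gamma&0&0\end{pmatrix}.
\]
A product of three such matrices is diagonal:
\begin{equation}\label{eq:triple}
\begin{split}
&M(\alpha,\beta,\gamma)\,M(\alpha',\beta',\gamma')\,M(\alpha'',\beta'',\gamma'')\\
&\qquad\qquad=\diag(\alpha\beta'\gamma'',\ \beta\gamma'\alpha'',\ \gamma\alpha'\beta'').
\end{split}
\end{equation}

\begin{prop}\label{prop:rep}
There is a homomorphism $\theta\colon N\to H\wr C_3$ that sends $a_0,a_1,a_2$ to
\[
A_0:=M(1,1,uv),\qquad A_1:=M(v^{-1},v^{-1},v),\qquad A_2:=M(u,u,1).
\]
\end{prop}

\begin{proof}
Formula \eqref{eq:triple} gives
\begin{align*}
A_0^2A_1&=\diag(1\cdot1\cdot v,\ \ 1\cdot uv\cdot v^{-1},\ \ uv\cdot1\cdot v^{-1}),\\
A_1^2A_2&=\diag(v^{-1}\cdot v^{-1}\cdot1,\ \ v^{-1}\cdot v\cdot u,\ \ v\cdot v^{-1}\cdot u),\\
A_2^2A_0&=\diag(u\cdot u\cdot uv,\ \ u\cdot1\cdot1,\ \ 1\cdot u\cdot1).
\end{align*}
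All three equal $\diag(v,u,u)$, which has order $3$. So the relations in \eqref{eq:N} hold.
\end{proof}

The following fact about $H$ is standard; we include the argument.

\begin{lemma}\label{lem:free}
The elements $uv,vu$ are a basis of a free subgroup $F$ of index $3$ in $H$.
\end{lemma}

\begin{proof}
The four blocks $uv$, $v^{-1}u^{-1}$, $vu$, $u^{-1}v^{-1}$ begin with four different letters. So the last letter of a block cancels the first letter of the next one only if the two blocks are mutually inverse. In a non-empty reduced word in $uv$ and $vu$, two letters meeting at a junction thus either lie in different free factors or merge into a non-trivial element of one factor. Each block has one letter from each factor, so the result is a non-empty alternating word, which is non-trivial in $H$.

Conjugation by $u$ sends $uv$ to $vu$ and $vu$ to $u^{-1}vu^{-1}=(vu)^{-1}(uv)^{-1}$. Hence $u$ normalizes $F$ and $H=F\langle u\rangle$. As $F$ is torsion-free, its index is $3$.
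\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{thm:free}]
The presentation was obtained in Section \ref{sec:cubic}. Let $N_0$ consist of the elements of $N$ whose image under $\theta$ is diagonal. It has index $3$ in $N$, hence index $9$ in $\Gamma$. Taking the middle diagonal entry defines a homomorphism $\chi\colon N_0\to H$. By \eqref{eq:cubes} and \eqref{eq:triple},
\begin{align*}
\theta(a^3)&=A_0^3=\diag(uv,uv,uv),\\
\theta(b^{-3})&=A_0A_1A_2=\diag(v^{-1},vu,u^2).
\end{align*}
Thus $\chi(a^3)=uv$ and $\chi(b^{-3})=vu$. By Lemma \ref{lem:free}, the elements $a^3,b^3$ freely generate a free group, which $\chi$ maps isomorphically onto $F$. In particular $a$ and $b$ have infinite order, and the proof of Theorem \ref{main} is complete.

Finally, $A_1^3$ and $A_2^3$ are the scalar matrices $v^{-1}$ and $u^{-1}$, so $\chi$ is onto. The subgroup $\chi^{-1}(F)$ therefore has index $27$ in $\Gamma$. Following $\chi$ by the inverse of the isomorphism $\langle a^3,b^3\rangle\to F$ retracts it onto $\langle a^3,b^3\rangle$.
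\end{proof}

We record two consequences. The first strengthens the non-amenability noted in \cite{Mor} for finite $K$.

\begin{corollary}
If a group $K$ maps onto $C_3$, then $\Pol_d(K)$ is large for all $d\geq3$.
\end{corollary}

\begin{proof}
The composite $K\to C_3\to\Gamma$ is unital and cubic, and its image generates $\Gamma$. So $\Pol_d(K)$ maps onto the large group $\Gamma$.
\end{proof}

The second is deduced in \cite{AT} from the description of their arithmetic lattice.

\begin{corollary}[Alekseev--Thom]
For every $n\geq1$, some finite $3$-group of nilpotency class at least $n$ is generated by the image of a unital cubic map from $C_3$.
\end{corollary}

\begin{proof}
Let $\omega$ be a primitive cube root of unity, and let $P$ be the group of maps $t\mapsto\omega^jt+c$ of the ring $R=\mathbb Z[\omega]/(3^n)$. For $k\geq1$, the $(k+1)$-st term of its lower central series consists of the translations by $(1-\omega)^kR$. Hence $P$ is a finite $3$-group of class $2n$. It is generated by $t\mapsto\omega t$ and $t\mapsto\omega t+1$, both of order $3$, so it is a quotient of $H$.

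Now $\theta$ induces a homomorphism $N\to P\wr C_3$, whose image contains the scalar copy of $P$. Let $L$ be its kernel. The intersection of the three conjugates $x^{-i}Lx^i$ is normal in $\Gamma$ and has index a power of $3$. The corresponding quotient of $\Gamma$ has $P$ as a subquotient, so its class is at least $2n$.
\end{proof}

\subsection{Final discussion}

The matrices in Proposition \ref{prop:rep} were suggested by the Kac--Moody--Steinberg group of type $\widetilde A_2$ over $\mathbb F_3$; see \cite{EJ,CCKW}. That group is defined by three elements of order $3$, any two of which generate a Heisenberg group. It has the monomial representation
\[
\diag(1,u,u^{-1}),\qquad T,\qquad DT^{-1}D^{-1},
\]
where $T=M(1,1,1)$ and $D=\diag(v,1,1)$. No relation between $u$ and $v$ is needed here, because $D$ commutes with the first matrix. Groups defined by pairwise relations of class two also underlie the analysis of cubic maps in \cite{Mor}. One may further view $\Gamma$ as arising from $C_3\times C_3=\langle x,y\rangle$ by adjoining a solution $a$ of the equation $a^2x^{-1}a=y$. Relative presentations of this kind were studied by Bogley and Pride \cite{BP}. The proofs above depend on none of this.

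The two arithmeticity theorems \cite[Theorems 2 and 3]{AT} are separate results about particular linear representations, and we have not reproved them. Nor does our argument decide whether $\Gamma$ is residually finite or linear, as asked in \cite{AT}.

\end{document}
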